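\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amssymb, amsthm, mathtools, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dJ}{d_{\textnormal{J}}}
\newcommand{\ds}{d_{\textnormal{s}}}
\newcommand{\Ms}{M^{\textnormal{s}}}
\newcommand{\Mh}{M^{\textnormal{h}}}
\newcommand{\defeq}{\coloneqq}

\begin{document}

\title{Runlength-Limited Codes Near the\\ Sphere-Packing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known upper and lower bounds on runlength-limited codes correcting $t$ errors differ by a factor that grows like $t!$. We show that this gap can be removed in constant-weight spaces of positive rate, for errors that delete ones, insert ones, or shift them over arbitrary distances. If the ones are separated by at least $d\geq t-1$ zeros and their density is at most $1/((4d+2)t)$, the optimal code size is determined within a factor $O(\sqrt t)$, uniformly in all parameters. For $\tau n$ errors, the optimal redundancy per symbol is shown to be $\tau\ln(e/\tau)+o(\tau)$ in a range of parameters where the Gilbert--Varshamov redundancy is larger by a factor of up to $3/2$. Both results have counterparts for unconstrained constant-weight codes. A second construction, on products of trees, applies to every $(d,k)$ constraint. It gains a factor $(d+1)^te^{-d-1}$ over BCH cosets for $t>d$ substitutions, and a factor linear in $t$ over lattice codes for bit-shifts counted by total displacement. In these last two settings the factorial gap remains open.
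\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{any} recording and pulse-based communication systems carry information in the positions of ones that must be kept a minimum distance apart. Noise moves these ones, removes them, or creates new ones, and codes against such errors have a long history \cite{shamai, ferreira, abdel, kolesnik, levvinck, roth}. Kova\v{c}evi\'c \cite{kovacevic} proved that an optimal $(d,k)$-constrained code of length $n$ correcting $t$ bit-shifts contains a fraction $\Theta(n^{-t})$ of the constrained sequences. His lower bound comes from the checksums of Bose and Chowla \cite{bose}, his upper bound from a packing argument, and their ratio grows like $t!$, up to factors exponential in $t$.

The factorial has a simple origin: a checksum with about $n^t$ values is spent on identifying an \emph{unordered} set of $t$ positions. The same gap separates BCH codes from the Hamming bound, and the Graham--Sloane bound \cite{graham} from the Johnson bound \cite{johnson}. When $t$ is proportional to $n$, its place is taken by the exponential gap between the Gilbert--Varshamov (GV) and sphere-packing bounds. We show here that runlength constraints make it possible to remove the first gap up to a factor $O(\sqrt t)$, and the second up to lower-order terms in the exponent, in spaces of low but positive density.

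\subsection{The Channel Model}

We identify a binary string of length $n$ with the set of positions of its ones, a subset of $[n]\defeq\{1,\ldots,n\}$. Our main input space is
\begin{equation*}
\bs R_d(n,W)\defeq\big\{\bs x\subseteq[n] : |\bs x|=W,\ |i-j|>d \ \,\forall\, i\neq j\in\bs x\big\}.
\end{equation*}
It consists of the $(d,\infty)$-constrained strings of weight $W$.\footnote{Deleting the first $d$ and the last $d+1$ symbols maps the space $\bs S_{d,\infty}(n,W)$ of \cite{kovacevic} bijectively onto $\bs R_d(n-2d-1,W-1)$.} Its cardinality is $R_d(n,W)=\binom{n-(W-1)d}{W}$.

The channel may delete a one (a \emph{drop-out}), insert a one (a \emph{drop-in}), or move a one to any empty position (a \emph{shift of arbitrary size}). The output need not satisfy the constraint. The relevant metric is the Johnson distance
\[
\dJ(\bs x,\bs y)\defeq|\bs x\setminus\bs y| ,
\]
which is half the Hamming distance. We write $M_d(n,W;t)$ for the largest size of a code in $\bs R_d(n,W)$ with minimum Johnson distance greater than $t$. In particular, $M_0(n,W;t)$ is the classical function $A(n,2t+2,W)$.

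In Section \ref{sec:trees} we drop the weight restriction and use the space $\bs S_{d,k}(n)$ of \cite{kovacevic}. It consists of the $S_{d,k}(n)$ strings of length $n$ that are concatenations of blocks $0^j1$ with $d\leq j\leq k$. There we also treat the bit-shift channel of \cite{kovacevic}, in which errors are counted by their total displacement.

\subsection{Main Results}

Checksums give $M_d/R_d\geq q^{-t}$ for every prime power $q\geq n$ \cite{graham}, whereas the packing bound is about $t!/n^t$. In Section \ref{sec:finite} we prove that the packing bound is essentially the truth. There is an absolute constant $c>0$ such that
\begin{equation}\label{eq:main}
\frac{c}{\sqrt t}\cdot\frac{t!}{n^t}\ \leq\ \frac{M_d(n,W;t)}{R_d(n,W)}\ \leq\ 2\cdot\frac{t!}{n^t}
\end{equation}
whenever $1\leq t\leq d+1$, $t<W$, and $n\geq(4d+2)Wt$. For fixed $d$ and $t$ the weight may thus be proportional to $n$. To our knowledge, the published results that come within a polynomial factor of the packing bound for general $t$ require $W$ to be fixed, to grow very slowly, or to be close to $t$.\footnote{For fixed $W$ the Johnson bound is asymptotically attained, by R\"odl's theorem \cite{rodl}; see \cite{liu} for nonbinary versions.}

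In Section \ref{sec:linear} we take $W\sim\omega n$ and $t\sim\tau n$ and determine the optimal redundancy per symbol up to $o(\tau)$. For $\tau=\omega^\gamma$ and $\omega\to0$, the result covers every $1<\gamma<2$ with suitable $d$, and every $1<\gamma<4/3$ with $d=0$. The optimal codes in this range are exponentially larger than the GV bound guarantees.\footnote{For $d=0$, the GV bound was improved by a factor linear in $n$ in \cite{kim}. It was improved exponentially by Ericson and Zinoviev \cite{ericson}, whose codes have exactly one $1$ in each of $W$ blocks. That restriction costs about $\omega$ nats per symbol, which is more than the entire optimal redundancy when $\gamma>1$. Section \ref{sec:linear} contains a comparison with the GV bound for general $d$.}

Section \ref{sec:trees} gives a construction on products of trees. It improves the lower bounds for large $t$ under all $(d,k)$ constraints, including the bound of \cite{kovacevic} for symmetric shifts when $t\geq4$. We do \emph{not} close the factorial gap for the total-displacement metric. Section \ref{sec:conclusion} explains why doing so would yield binary codes much larger than BCH codes.

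The codes are nonlinear. Their words are the patterns in which algebraic functions agree with a random labeling of the positions. The ingredients have several precedents. Writing a $q$-ary word as a binary word of constant weight is due to Kautz and Singleton \cite{kautz}, and is developed further in \cite{ericson, xu}. Random subsets of finite geometries were used for covering designs in \cite{gordon}. Rational functions were used as codewords by Elkies \cite{elkies}, and derivatives of functions by Xing \cite{xing}.

\subsection{Notation}

All logarithms are natural, and $\F_q$ is the field with $q$ elements. For positive sequences, $a_n\gtrsim b_n$ means $\liminf a_n/b_n\geq1$, and $a_n\sim b_n$ means $a_n/b_n\to1$. We often use the inequality $1-1/q\geq e^{-1/(q-1)}$.

\section{The Space of Constrained Sequences}

\subsection{Block Representation}\label{sec:blocks}

Given a partition of $[n]$ into blocks, call a set \emph{transversal} if it meets each block at most once. Cut $[n]$ into $\lceil n/(d+1)\rceil$ intervals of length at most $d+1$. Then every string satisfying the $d$-constraint is transversal. This is the only property of the constraint that our constructions for the Johnson and Hamming metrics use.

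\subsection{Combinatorial Estimates}

\begin{lemma}\label{lem:insert}
If $1\leq t\leq W$ and $n>(2d+1)W$, then every member of $\bs R_d(n,W-t)$ is contained in at least $(n-(2d+1)W)^t/t!$ members of $\bs R_d(n,W)$.
\end{lemma}
\begin{IEEEproof}
Add $t$ ones in succession. At each step fewer than $W$ ones are present, and each forbids at most $2d+1$ positions. Each resulting set is obtained $t!$ times.
\end{IEEEproof}

\begin{lemma}\label{lem:sparse}
(a) $R_d(n,W)\geq(1-dW^2/n)\binom nW$.

(b) Let $[n]$ be partitioned into blocks of size $\lambda$, and let $\lambda W\leq n/2$. Then at least $e^{-\lambda W^2/n}\binom nW$ of the $W$-sets are transversal.
\end{lemma}
\begin{IEEEproof}
(a) A random pair of distinct positions is at distance at most $d$ with probability at most $2d/(n-1)$. The union bound gives the claim, since $\binom W2\frac{2d}{n-1}\leq dW^2/n$.

(b) The fraction of transversal sets is
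\[
\prod_{i=0}^{W-1}\frac{n-i\lambda}{n-i}\geq\prod_{i=0}^{W-1}\Big(1-\frac{i\lambda}{n}\Big).
\]
Now use $1-u\geq e^{-2u}$ for $0\leq u\leq1/2$.
\end{IEEEproof}

\section{Codes Correcting Shifts of Arbitrary Size}

\subsection{Geometric Characterization}

\begin{proposition}\label{prop:metric}
Let $\bs C\subseteq\bs R_d(n,W)$ have minimum Johnson distance $\delta$. Then $\bs C$ corrects $t$ drop-outs if and only if $\delta>t$, and it corrects $u$ shifts of arbitrary size if and only if $\delta>2u$. If $\delta>2u+v$, it corrects $u$ such shifts together with $v$ drop-ins or drop-outs.
\end{proposition}
\begin{IEEEproof}
Two $W$-sets have a common subset of size at least $W-t$ exactly when their distance is at most $t$. A shift changes two bits and the minimum Hamming distance is $2\delta$, which proves the sufficiency statements involving shifts. Finally, suppose $\dJ(\bs x,\bs y)\leq2u$, and match $\bs x\setminus\bs y$ with $\bs y\setminus\bs x$. Split the matched pairs into two groups of size at most $u$. Moving the ones of $\bs x$ along the first group and those of $\bs y$ along the second produces the same string.
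\end{IEEEproof}

The next statement is the Johnson packing bound, adapted to the constraint.

\begin{proposition}\label{prop:upper}
If $1\leq t\leq W$ and $n>(2d+1)W$, then
\begin{equation}\label{eq:upper}
\frac{M_d(n,W;t)}{R_d(n,W)}\leq\frac{t!}{(n-(2d+1)W)^t}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Each codeword has $\binom Wt$ subsets of size $W-t$. They belong to $\bs R_d(n,W-t)$, and no two codewords share one. Hence $M_d(n,W;t)\binom Wt\leq R_d(n,W-t)$. Counting inclusions with Lemma \ref{lem:insert} gives
\[
R_d(n,W-t)\,\frac{(n-(2d+1)W)^t}{t!}\leq R_d(n,W)\binom Wt .
\]
Combining the two inequalities proves \eqref{eq:upper}.
\end{IEEEproof}

\subsection{Construction and Bounds}\label{sec:finite}

The following lemma converts a $q$-ary code into a binary one. Its important feature is that $q$ is tied to neither the weight nor the size of the blocks.

\begin{lemma}\label{lem:sample}
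Let $0\leq t<W$. Partition $[n]$ into $N$ blocks, and let $\bs X$ be a family of transversal $W$-sets. Let $\bs D\subseteq\F_q^N$ be a code in which distinct words agree in fewer than $W-t$ coordinates. Then there is a code $\bs C\subseteq\bs X$ with minimum Johnson distance greater than $t$ and
\begin{equation}\label{eq:sample}
|\bs C|\geq|\bs X|\,|\bs D|\,q^{-W}\Big(1-\frac1q\Big)^{n-W}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $a(i)$ be the index of the block containing $i$. Choose labels $b_1,\ldots,b_n\in\F_q$ independently and uniformly. For $\bs c\in\bs D$ define
\[
\bs x(\bs c)\defeq\{i\in[n] : b_i=c_{a(i)}\},
\]
and call $\bs c$ \emph{good} if $\bs x(\bs c)\in\bs X$. For fixed $\bs c$ and $\bs x\in\bs X$, the event $\bs x(\bs c)=\bs x$ has probability $q^{-W}(1-1/q)^{n-W}$. The expected number of good words is therefore the right-hand side of \eqref{eq:sample}. Fix labels for which there are at least that many.

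Let $\bs c\neq\bs c'$ be good. Every $i\in\bs x(\bs c)\cap\bs x(\bs c')$ satisfies $c_{a(i)}=b_i=c'_{a(i)}$. These elements lie in distinct blocks, because $\bs x(\bs c)$ is transversal. So there are fewer than $W-t$ of them, and $\dJ(\bs x(\bs c),\bs x(\bs c'))>t$. In particular, the two sets are distinct. Take $\bs C=\{\bs x(\bs c):\bs c\text{ good}\}$.
\end{IEEEproof}

With a Reed--Solomon code for $\bs D$, the density in \eqref{eq:sample} is about $q^{-t}e^{-n/q}$. This is largest at $q=n/t$, where it equals $(t/e)^tn^{-t}$. A checksum needs $q\geq n$. Here $q$ only has to be at least the number of blocks, and the smaller field supplies the factorial. We first check that rounding $n/t$ to a prime costs little.

\begin{lemma}\label{lem:prime}
There is an absolute constant $K$ such that, for all $1\leq t\leq n$, some prime $q\geq n/t+1$ satisfies
\[
q^{-t}\Big(1-\frac1q\Big)^n\geq\Big(\frac{t}{en}\Big)^t e^{-K\sqrt{t^3/n}}.
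\]
\end{lemma}
\begin{IEEEproof}
Put $x=n/t$. For all large $y$ the interval $[y-y^{0.525},y]$ contains a prime \cite{baker}. Hence, for an absolute constant $K_0$ and all $x\geq1$, there is a prime $q=ux+1$ with $1\leq u\leq1+K_0x^{-1/4}$. Then
\begin{align*}
q^{-t}\Big(1-\frac1q\Big)^n&=(ux)^{-t}\Big(1-\frac1q\Big)^{n+t}\\
&\geq(ex)^{-t}\exp\Big(-t\Big(\ln u+\frac1u-1\Big)-\frac tx\Big).
\end{align*}
We have $\ln u+1/u-1\leq(u-1)^2\leq K_0^2/\sqrt x$ and $1/x\leq1/\sqrt x$. So $K=K_0^2+1$ works.
\end{IEEEproof}

\begin{theorem}\label{thm:finite}
Let $1\leq t\leq d+1$, $t<W$, and $n>(2d+1)W$. Then
\begin{equation}\label{eq:finite}
\Big(\frac{t}{en}\Big)^te^{-K\sqrt{t^3/n}}\leq\frac{M_d(n,W;t)}{R_d(n,W)}\leq\frac{t!}{(n-(2d+1)W)^t}.
\end{equation}
If moreover $n\geq(4d+2)Wt$, then \eqref{eq:main} holds with $c=e^{-K-1}$.
\end{theorem}
\begin{IEEEproof}
The upper bound is Proposition \ref{prop:upper}. For the lower bound, use the $N=\lceil n/(d+1)\rceil$ blocks of Section \ref{sec:blocks} and the prime $q$ of Lemma \ref{lem:prime}. Since $t\leq d+1$, we have $W\leq N\leq q$. Let $\bs D$ consist of the evaluations, at $N$ distinct points of $\F_q$, of all polynomials of degree less than $W-t$. It has $q^{W-t}$ words, and any two agree in fewer than $W-t$ coordinates. Lemma \ref{lem:sample} with $\bs X=\bs R_d(n,W)$ gives
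\[
M_d(n,W;t)\geq R_d(n,W)\,q^{-t}(1-1/q)^n ,
\]
and Lemma \ref{lem:prime} completes the proof of \eqref{eq:finite}.

If $n\geq(4d+2)Wt$, then $n\geq t^3$, and Bernoulli's inequality gives $(1-(2d+1)W/n)^t\geq1/2$. Now \eqref{eq:main} follows from $t!\leq e\sqrt t\,(t/e)^t$.
\end{IEEEproof}

\begin{example}
\textnormal{Let $t=10$, $d=9$, and $W\sim n/1000$, with $n\to\infty$. The checksum bound is below the packing bound by a factor of about $4.4\cdot10^6$. The two sides of \eqref{eq:finite} differ by a factor less than $10$.}
\end{example}

Sufficiently sparse strings satisfy the constraint automatically. This gives a result for ordinary constant-weight codes in which both the weight and the distance may grow polynomially.

\begin{corollary}\label{cor:cw}
If $1\leq t<W$ and $n\geq2W^2t$, then
\[
\frac{c}{2\sqrt t}\cdot\frac{t!}{n^t}\binom nW\leq A(n,2t+2,W)\leq2\cdot\frac{t!}{n^t}\binom nW .
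\]
In particular, this holds for every $1\leq t<W\leq(n/2)^{1/3}$.
\end{corollary}
\begin{IEEEproof}
The upper bound is \eqref{eq:upper} with $d=0$, since $Wt\leq n/2$. For the lower bound take $d=t-1$. Then $n>(2d+1)W$ and $n\geq t^3$, and Lemma \ref{lem:sparse}(a) gives $R_d(n,W)\geq\frac12\binom nW$. Apply \eqref{eq:finite} and $M_0\geq M_d$.
\end{IEEEproof}

\begin{remark}
\textnormal{The lower bound in \eqref{eq:finite} holds for the density of an optimal code in any nonempty subset of $\bs R_d(n,W)$, by the same proof. It is therefore unaffected by a finite $k$-constraint or by boundary conditions.}
\end{remark}

\subsection{A Linear Number of Errors}\label{sec:linear}

For $0<\tau<\omega<1/(d+1)$, define the optimal redundancy per symbol by
\[
r_d(\omega,\tau)\defeq\liminf_{n\to\infty}\frac1n\ln\frac{R_d(n,\lfloor\omega n\rfloor)}{M_d(n,\lfloor\omega n\rfloor;\lfloor\tau n\rfloor)} .
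\]
The best field size $n/t$ is now bounded, so we replace Reed--Solomon codes by algebraic-geometry codes.

We use the following published fact \cite{tvz, garcia}. For every square prime power $q$ there is a sequence of curves over $\F_q$, with $N+1$ rational points and genus $g$, along which $N\to\infty$ and $g/N\to1/(\sqrt q-1)$. Let $0\leq I<N$. Take the functions whose only pole is at the last point and has order at most $I$, and evaluate them at the other $N$ points. By the Riemann--Roch theorem, this gives a code with at least $q^{I+1-g}$ words, any two of which agree in at most $I$ coordinates.

\begin{theorem}\label{thm:linear}
For a square prime power $q$ and an integer $\lambda\geq1$, put
\[
E(q,\lambda)\defeq\tau\ln q+\frac1{q-1}+\frac{\ln q}{\lambda(\sqrt q-1)} .
\]
Then
\begin{subequations}
\begin{align}
r_d(\omega,\tau)&\geq\tau\ln\frac e\tau+\tau\ln\big(1-(2d+1)\omega\big),\label{eq:lin-a}\\
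r_d(\omega,\tau)&\leq E(q,d+1),\label{eq:lin-b}\\
r_0(\omega,\tau)&\leq E(q,\lambda)+\lambda\omega^2,\label{eq:lin-c}
\end{align}
\end{subequations}
where \eqref{eq:lin-a} assumes $(2d+1)\omega<1$ and \eqref{eq:lin-c} assumes $\lambda\omega\leq1/2$.
\end{theorem}
\begin{IEEEproof}
Inequality \eqref{eq:lin-a} follows from \eqref{eq:upper} and Stirling's formula.

For the other two, let $\lambda\omega<1$ and take $n=\lambda N$ along the above sequence of curves. Cut $[n]$ into $N$ intervals of length $\lambda$, and put $W=\lfloor\omega n\rfloor$ and $t=\lfloor\tau n\rfloor$. For large $n$, the integer $I=W-t-1$ satisfies $0\leq I<N$. By Lemma \ref{lem:sample}, every family $\bs X$ of transversal $W$-sets contains a code of distance greater than $t$ and size at least
\[
|\bs X|\,q^{-t-g}e^{-n/(q-1)}=|\bs X|\,e^{-nE(q,\lambda)+o(n)} .
\]
Taking $\lambda=d+1$ and $\bs X=\bs R_d(n,W)$ proves \eqref{eq:lin-b}. Taking all transversal $W$-sets and using Lemma \ref{lem:sparse}(b) proves \eqref{eq:lin-c}.
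\end{IEEEproof}

\begin{corollary}\label{cor:linear}
Let $\tau\to0$, with $\omega>\tau$ and $d$ depending on $\tau$. Suppose that either
\begin{itemize}
\item[(a)] $d\omega\to0$ and $d\sqrt\tau/\ln(1/\tau)\to\infty$, or
\item[(b)] $d=0$ and $\omega=o\big(\tau^{3/4}/\sqrt{\ln(1/\tau)}\big)$.
\end{itemize}
Then
\begin{equation}\label{eq:rate}
r_d(\omega,\tau)=\tau\ln\frac e\tau+o(\tau).
\end{equation}
\end{corollary}
\begin{IEEEproof}
In both cases $(2d+1)\omega\to0$, so \eqref{eq:lin-a} gives the lower bound. Choose a prime $p\sim\tau^{-1/2}$ and put $q=p^2$. Uniformly in $\lambda$,
\[
E(q,\lambda)=\tau\ln\frac e\tau+o(\tau)+O\Big(\frac{\sqrt\tau\,\ln(1/\tau)}{\lambda}\Big).
\]
In case (a) the last term is $o(\tau)$ for $\lambda=d+1$, and \eqref{eq:lin-b} applies. In case (b) take $\lambda=\big\lceil\tau^{1/4}\sqrt{\ln(1/\tau)}/\omega\big\rceil$. Then $\lambda\omega\to0$. The last term and $\lambda\omega^2$ are both
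\[
O\big(\omega\tau^{1/4}\sqrt{\ln(1/\tau)}+\omega^2\big)=o(\tau),
\]
and \eqref{eq:lin-c} applies.
\end{IEEEproof}

To compare \eqref{eq:rate} with the GV bound, let $\tau=\omega^\gamma$ and $\omega\to0$. Condition (b) holds for $1<\gamma<4/3$. Condition (a) holds for $1<\gamma<2$ and $d=\lfloor\omega^{-a}\rfloor$, where $\gamma/2<a<1$. For $t\leq W/2$, every ball of radius $t$ in $\bs R_d(n,W)$ has size between
\[
\binom Wt\frac{(n-(2d+1)(W+t))^t}{t!}\quad\text{and}\quad(t+1)\binom Wt\binom nt .
\]
The first expression counts the ways to remove $t$ ones and insert $t$ new ones away from all the others. Thus the GV bound, with either maximal or average ball sizes, gives redundancy
\[
(2\gamma-1+o(1))\,\tau\ln(1/\omega).
\]
By \eqref{eq:rate}, the optimum is $(\gamma+o(1))\,\tau\ln(1/\omega)$. The ratio of the two approaches $3/2$ as $\gamma\to2$.

\section{Codes for General $(d,k)$ Constraints}\label{sec:trees}

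We now allow all weights and all $(d,k)$ constraints. Polynomials are replaced by rational functions, and agreement at a point by the order of contact at that point.

\subsection{Geometric Characterization}

Give a product of trees the metric obtained by adding the distances in the factors. Two metrics on constrained strings arise in this way.

First, consider the blocks of Section \ref{sec:blocks}. Represent each block by a star, whose center is the all-zero block and whose leaves are the possible positions of a single one. This embeds $\bs S_{d,k}(n)$, with the Hamming metric, isometrically in a product of $\lceil n/(d+1)\rceil$ stars. Let $\Mh_{d,k}(n;t)$ be the largest size of a code in $\bs S_{d,k}(n)$ with Hamming distance at least $2t+1$.

Second, for strings of the same weight $W$, let
\[
\ds(\bs x,\bs y)\defeq\sum_{i=1}^W|\bar x_i-\bar y_i| ,
\]
where $\bar x_i$ is the position of the $i$th one of $\bs x$. The last one is fixed, so this is the metric of a product of $W-1$ paths. A code corrects bit-shifts of total displacement $t$ exactly when any two of its words of equal weight satisfy $\ds>2t$ \cite{kovacevic}. Let $\Ms_{d,k}(n;t)$ be the largest size of such a code in $\bs S_{d,k}(n)$.

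\subsection{Construction and Bounds}

The degree of a rational function $f=u/v$, with $u,v\in\F_q[z]$ coprime, is $\max\{\deg u,\deg v\}$. The following count is standard; cf.\ \cite{elkies}.

\begin{lemma}\label{lem:count}
For $s\geq1$, there are exactly $(q^2-1)q^{2s-1}$ rational functions of degree $s$ over $\F_q$.
\end{lemma}
\begin{IEEEproof}
Up to scalars, there are $(q+1)q^{2s}$ pairs of polynomials with maximum degree $s$. Let $N_s$ of them be coprime. Removing the monic greatest common divisor gives $(q+1)q^{2s}=\sum_{j=0}^sq^jN_{s-j}$. Subtract $q$ times the same identity for $s-1$.
\end{IEEEproof}

\begin{theorem}\label{thm:trees}
Let $q$ be a prime power and $m<q$. Let $T_1,\ldots,T_m$ be finite trees of maximum degree at most $q+1$. For every $t\geq1$, each set $\bs X\subseteq T_1\times\cdots\times T_m$ contains a code $\bs C$ of minimum distance at least $2t+1$ with
\begin{equation}\label{eq:trees}
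|\bs C|\geq\Big(1-\frac1q\Big)^2q^{-t}\sum_{\bs x\in\bs X}\ \prod_{i=1}^m\Big(1-\frac{\deg x_i}{q+1}\Big).
\end{equation}
Here $\deg x_i$ is the degree of the vertex $x_i$ in $T_i$.
\end{theorem}
\begin{IEEEproof}
We begin with the tree of residue classes at a point $a\in\F_q$; see \cite{serre}. Its root has depth $0$. Its vertices of depth $j\geq1$ are the pairs of residues modulo $(z-a)^j$, not both divisible by $z-a$, taken up to multiplication by a unit. The parent of a vertex is its reduction. Call this tree $\Gamma_a$. The root has $q+1$ children and every other vertex has $q$.

A nonconstant function $f=u/v$ in lowest terms determines a ray from the root of $\Gamma_a$, namely the reductions of $(u,v)$. For $f'=u'/v'\neq f$, let $j_a(f,f')$ be the depth of the last vertex common to the two rays. The power $(z-a)^{j_a(f,f')}$ divides the nonzero polynomial $uv'-u'v$. Consequently,
\begin{equation}\label{eq:bezout}
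\sum_{a\in\F_q}j_a(f,f')\leq\deg f+\deg f' .
\end{equation}

Next we pad the words. Root each $T_i$ arbitrarily, and add a path $T_0$ on the vertices $0,1,\ldots,t+5$, rooted at $0$. For $\bs y\in T_0\times\cdots\times T_m$, let $|\bs y|$ be the sum of the depths of its coordinates. Extend each $\bs x\in\bs X$ to $\hat{\bs x}=(x_0,\bs x)$, choosing $x_0\in\{t+3,t+4\}$ so that
\begin{equation}\label{eq:s}
|\hat{\bs x}|=2s(\bs x)+t+1
\end{equation}
for an integer $s(\bs x)$. Note that $s(\bs x)\geq1$.

Choose distinct points $a_0,\ldots,a_m\in\F_q$, and embed each $T_i$ randomly in $\Gamma_{a_i}$. The root goes to the root. The children of each vertex go to the children of its image by a uniformly random injection, all choices being independent. Let $y_i(f)$ be the deepest vertex of $T_i$ whose image lies on the ray of $f$, and put $\bs y(f)=(y_0(f),\ldots,y_m(f))$.

For a fixed $f$ and a vertex $v\in T_i$ of depth $h$,
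\begin{equation}\label{eq:prob}
\Pr[y_i(f)=v]=q^{-h}\Big(1-\frac{\deg v}{q+1}\Big).
\end{equation}
Indeed, for $h=0$ this is the probability that no child of the root is mapped to the ray. For $h\geq1$, the vertex $v$ is mapped to the ray with probability $1/((q+1)q^{h-1})$. Given this, none of its children is mapped to the ray with probability $1-(\deg v-1)/q$. The product of these two numbers is \eqref{eq:prob}.

Call $f$ \emph{good} if $\bs y(f)=\hat{\bs x}$ and $\deg f=s(\bs x)$ for some $\bs x\in\bs X$. The vertex $x_0$ has degree $2$. By Lemma \ref{lem:count}, \eqref{eq:s}, and \eqref{eq:prob}, the expected number of good functions belonging to $\bs x$ is
\[
(q^2-1)q^{2s-1}\cdot q^{-2s-t-1}\cdot\frac{q-1}{q+1}\prod_{i=1}^m\Big(1-\frac{\deg x_i}{q+1}\Big),
\]
where $s=s(\bs x)$. The sum over $\bs x$ is the right-hand side of \eqref{eq:trees}. Fix embeddings with at least that many good functions.

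Let $f\neq f'$ be good, with corresponding words $\bs x,\bs x'$. The image of the deepest common ancestor of $y_i(f)$ and $y_i(f')$ lies on both rays, so its depth is at most $j_{a_i}(f,f')$. By \eqref{eq:bezout} and \eqref{eq:s}, the distance between $\hat{\bs x}$ and $\hat{\bs x}'$ is at least
\[
|\hat{\bs x}|+|\hat{\bs x}'|-2\big(s(\bs x)+s(\bs x')\big)=2t+2 .
\]
The added coordinate contributes at most $1$ to this distance. Hence the good functions give distinct words of $\bs X$ at mutual distance at least $2t+1$.
\end{IEEEproof}

\begin{corollary}\label{cor:hamming}
Fix $1\leq d<k\leq\infty$ and $t\geq1$, and put $\lambda=\min\{t,d+1\}$. As $n\to\infty$,
\[
\Mh_{d,k}(n;t)\gtrsim\lambda^te^{-\lambda}\,\frac{S_{d,k}(n)}{n^t}.
\]
\end{corollary}
\begin{IEEEproof}
Use the $m=\lceil n/(d+1)\rceil$ stars described above. Let $q$ be the least prime greater than $n/\lambda+1$, so that $q>m$ and $q\sim n/\lambda$. Each degree is at most the length of the corresponding block. Thus $\deg x_i\leq d+1$ and $\sum_i\deg x_i\leq n$. For large $n$, every product in \eqref{eq:trees} is therefore at least $e^{-n/(q-d)}$, which tends to $e^{-\lambda}$.
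\end{IEEEproof}

Intersecting the space with a coset of a BCH code guarantees at best $S_{d,k}(n)/n^t$ words. For the $(2,7)$ and $(2,10)$ constraints and $t\geq3$, Corollary \ref{cor:hamming} multiplies this by $3^te^{-3}$.

For the last result we use the following fact \cite[Lemmas 1 and 2]{kovacevic}. Let $\rho>0$ solve $\sum_{i=d+1}^{k+1}\rho^i=1$, and put $w^*=\big(\sum_{i=d+1}^{k+1}i\rho^i\big)^{-1}$. Then all but a vanishing fraction of the strings in $\bs S_{d,k}(n)$ have weight $w^*n+o(n)$.

\begin{corollary}\label{cor:shift}
Fix $0\leq d<k\leq\infty$ and $t\geq1$. As $n\to\infty$,
\[
\Ms_{d,k}(n;t)\gtrsim e^{-2}\,\frac{S_{d,k}(n)}{(w^*n)^t}.
\]
\end{corollary}
\begin{IEEEproof}
Fix $\epsilon>0$, and let $q$ be the least prime greater than $(w^*+\epsilon)n$. For each $W\leq(w^*+\epsilon)n$, apply Theorem \ref{thm:trees} to the strings of weight $W$, viewed in a product of $W-1$ paths. Every product in \eqref{eq:trees} is at least $(1-2/(q+1))^q$, which tends to $e^{-2}$. Take the union of these codes, use the concentration of the weight, and let $\epsilon\to0$.
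\end{IEEEproof}

For $t\geq3$, the lattice bound of \cite{kovacevic} has $1/(2t+1)$ in place of $e^{-2}$. Corollary \ref{cor:shift} is stronger for every $t\geq4$, by a factor growing linearly with $t$.

\section{Concluding Remarks}\label{sec:conclusion}

Some restriction on the density is to be expected in Theorem \ref{thm:finite} and Corollary \ref{cor:linear}. For $2W\leq n$, restricting an unconstrained code to a random set of $2W$ coordinates gives
\[
\frac{M_0(2W,W;t)}{\binom{2W}{W}}\geq\frac{M_0(n,W;t)}{\binom nW}.
\]
Suppose that the packing bound were attained, up to a factor exponential in $t$, at a density $\omega$ with $\omega t\to\infty$. Balanced binary codes would then exceed the Graham--Sloane bound by a factor superexponential in $t$. Similarly, if \eqref{eq:rate} held for $d=0$ and $\tau=\omega^\gamma$ with some $\gamma>2$, balanced binary codes would exceed the GV bound exponentially.

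In constrained spaces our results extend up to both of these thresholds. With $d=t-1$, the bounds \eqref{eq:finite} are within a factor exponential in $t$ for all $\omega\leq1/(4t)$, and Corollary \ref{cor:linear}(a) covers every $\gamma<2$. For $d=0$ the intermediate ranges remain open. We also do not know whether the factor $\sqrt t$ in \eqref{eq:main} can be removed throughout the stated range.

The total-displacement problem meets the same obstacle. Cut an unconstrained string into consecutive pairs of bits, and record which pairs are $00$, which are $11$, and which are unequal. The strings with a typical record form a cube of dimension about $n/4$, on which $\ds$ is the Hamming distance. An improvement of Corollary \ref{cor:shift} for $(d,k)=(0,\infty)$ by a factor superexponential in $t$ would thus give binary codes larger than BCH codes by such a factor.

Finally, our results are existential. The codes of Theorem \ref{thm:finite} are described by only $n$ labels, and drop-outs are corrected by polynomial interpolation. It would be useful to find explicit labels and an efficient encoder.

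\begin{thebibliography}{99}

\bibitem{shamai} S. Shamai and E. Zehavi, ``Bounds on the capacity of the bit-shift magnetic recording channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.

\bibitem{ferreira} H. C. Ferreira and S. Lin, ``Error and erasure control $(d,k)$ block codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.

\bibitem{abdel} K. A. S. Abdel-Ghaffar and J. H. Weber, ``Bounds and constructions for runlength-limited error-control block codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.

\bibitem{kolesnik} V. D. Kolesnik and V. Yu. Krachkovsky, ``Generating functions and lower bounds on rates for limited error-correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.

\bibitem{levvinck} V. I. Levenshtein and A. J. H. Vinck, ``Perfect $(d,k)$-codes capable of correcting single peak-shifts,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, pp. 656--662, 1993.

\bibitem{roth} R. M. Roth and P. H. Siegel, ``Lee-metric BCH codes and their application to constrained and partial-response channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, 1994.

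\bibitem{kovacevic} M. Kova\v{c}evi\'c, ``Runlength-limited sequences and shift-correcting codes: Asymptotic analysis,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, pp. 4804--4814, 2019.

\bibitem{bose} R. C. Bose and S. Chowla, ``Theorems in the additive theory of numbers,'' \emph{Comment. Math. Helv.}, vol. 37, pp. 141--147, 1962.

\bibitem{graham} R. L. Graham and N. J. A. Sloane, ``Lower bounds for constant weight codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 26, pp. 37--43, 1980.

\bibitem{johnson} S. M. Johnson, ``A new upper bound for error-correcting codes,'' \emph{IRE Trans. Inf. Theory}, vol. 8, pp. 203--207, 1962.

\bibitem{rodl} V. R\"odl, ``On a packing and covering problem,'' \emph{European J. Combin.}, vol. 6, pp. 69--78, 1985.

\bibitem{liu} M. Liu and C. Shangguan, ``Approximate generalized Steiner systems and near-optimal constant weight codes,'' arXiv:2401.00733.

\bibitem{kim} J. Kim, H. Liu, and T. Tran, ``Exponential decay of intersection volume with applications on list-decodability and Gilbert--Varshamov type bound,'' arXiv:2112.11274.

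\bibitem{ericson} T. Ericson and V. A. Zinoviev, ``An improvement of the Gilbert bound for constant weight codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 33, 1987.

\bibitem{kautz} W. H. Kautz and R. C. Singleton, ``Nonrandom binary superimposed codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 10, pp. 363--377, 1964.

\bibitem{xu} L. Xu and H. Chen, ``New explicit binary constant weight codes from Reed--Solomon codes,'' arXiv:1505.06524.

\bibitem{gordon} D. M. Gordon, G. Kuperberg, O. Patashnik, and J. H. Spencer, ``Asymptotically optimal covering designs,'' \emph{J. Combin. Theory Ser. A}, vol. 75, pp. 270--280, 1996.

\bibitem{elkies} N. D. Elkies, ``Excellent nonlinear codes from modular curves,'' in \emph{Proc. 33rd ACM Symp. Theory of Computing}, 2001.

\bibitem{xing} C. Xing, ``Nonlinear codes from algebraic curves improving the Tsfasman--Vl\u{a}du\c{t}--Zink bound,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.

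\bibitem{baker} R. C. Baker, G. Harman, and J. Pintz, ``The difference between consecutive primes, II,'' \emph{Proc. London Math. Soc.}, vol. 83, pp. 532--562, 2001.

\bibitem{tvz} M. A. Tsfasman, S. G. Vl\u{a}du\c{t}, and T. Zink, ``Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound,'' \emph{Math. Nachr.}, vol. 109, pp. 21--28, 1982.

\bibitem{garcia} A. Garcia and H. Stichtenoth, ``A tower of Artin--Schreier extensions of function fields attaining the Drinfeld--Vl\u{a}du\c{t} bound,'' \emph{Invent. Math.}, vol. 121, pp. 211--222, 1995.

\bibitem{serre} J.-P. Serre, \emph{Trees}. Springer, 1980.

\end{thebibliography}

\end{document}
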